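\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Universal estimates and sharp height bounds for the prescribed
mean curvature equation with a source term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study classical solutions of
$$
-\dv\bigg(\frac{Du}{\sqrt{1+|Du|^2}}\bigg)=f(u)\quad\text{in }\Omega\subset\R^n,\quad n\ge2,
$$
where $\Omega$ is an arbitrary open set and $f$ belongs to a class of increasing
functions containing all positive powers, the exponential and the MEMS
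nonlinearity. We prove the universal estimate
$f(u)\le C(1+\dist(\cdot,\partial\Omega)^{-1})$. We then find the optimal bound
for the Dirichlet problem: any height reached by a solution in any domain is
also reached by a radial solution in a ball with the same boundary level. For
$f(u)=\lambda|u|^{p-1}u$ and every $p>0$, all solutions with zero boundary
values, and all entire solutions, satisfy
$$|u|<M_*\lambda^{-\frac1{p+1}}.$$
The best constant $M_*$ is the least height of a radial solution with
$\lambda=1$ that develops a vertical tangent. As a consequence, the vertical
point theorem of Concus and Finn for pendent drops and Serrin's nonexistence
theorem for small $\lambda$ hold without any symmetry assumption.
\end{abstract}

\section{Introduction}

This paper concerns a priori bounds for the equation
\begin{equation}\label{eq}
-\dv Tu=f(u)\quad\text{in }\Omega,\qquad Tu:=\frac{Du}{\sqrt{1+|Du|^2}},
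\end{equation}
where $\Omega\subset\R^n$ is open, $n\geq2$, and $f$ is increasing. The model
case is
\begin{equation}\label{power}
-\dv Tu=\lambda|u|^{p-1}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
with $\lambda,p>0$. For $p=1$ this is the capillary equation with negative
gravity, which describes a pendent drop drawn upside down. For $p>1$ it is the
mean curvature analogue of the Lane--Emden equation.

We assume that $-\infty\le a<b\le\infty$ and that $f\in C^\infty(a,b)$ satisfies
\begin{itemize}
\item[(f1)] $f>0$, $f'>0$, and $f(t)\to\infty$ as $t\to b$;
\item[(f2)] $\ep:=f'/f^2=-(1/f)'$ is strictly decreasing, and $\ep(t)\to0$ as $t\to b$.
\end{itemize}
Examples are $\lambda t^p$ on $(0,\infty)$ for $p>0$, $\lambda e^t$ on $\R$, and
$\lambda(1-t)^{-p}$ on $(-\infty,1)$ for $p>1$. A \emph{solution} of \eqref{eq}
is a function $u\in C^2(\Omega)$ with $u<b$ which satisfies the equation on
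$\{u>a\}$. It is smooth on that set. We write $u\le t$ on
$E\subset\partial\Omega$ if $\limsup_{x\to y}u(x)\le t$ for all $y\in E$. A
solution of \eqref{power} belongs to $C^2(\Omega)\cap C(\overline\Omega)$ and may
change sign. The set $\Omega$ may be unbounded or equal to $\R^n$, and nothing
is assumed at infinity.

We first recall what is known when the right side does not increase with $u$.
If it is a constant $H>0$, Serrin \cite{S69} showed that a compact graph with
planar boundary has height at most $n/H$, with equality for the hemisphere. For
the capillary equation with positive gravity, Concus and Finn \cite{CF74}
bounded every solution in terms of the distance to the boundary, by comparison
with spherical caps.

For increasing $f$ the comparison principle fails, and the precise results
concern radial solutions. For $n=2$ and $f(u)=u$, Concus and Finn \cite{CF79}
(see also \cite[Chapter 4]{F}) proved that the radial solution with $u(0)=M>0$
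is an entire graph if $M\le2$, and develops a vertical tangent if
$M\ge2\sqrt2$. Numerically, the transition occurs at $M\approx2.5678$. Thus a
symmetric pendent drop which is a graph cannot be tall. They also constructed a
radial solution which blows up like $1/|x|$ at the origin \cite{CF75}. For
$p>1$, Serrin \cite{S88} proved that \eqref{power} has no positive radial
solution in a ball if $\lambda$ is small.

Much less is known without symmetry. For the Laplacian, the a priori bounds of
Gidas and Spruck \cite{GS} and the universal estimates of Pol\'a\v cik, Quittner
and Souplet \cite{PQS} are proved by blow-up, for subcritical $p$. For
\eqref{eq}, rescaling at a large value of $u$ produces nearly vertical graphs,
and uniform ellipticity is lost. Pucci and Serrin \cite{PS} proved nonexistence
for \eqref{power} in star-shaped domains when $p\ge\frac{n+2}{n-2}$, and Coffman
and Ziemer \cite{CZ} obtained positive solutions for subcritical $p$ and large
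$\lambda$. For small $\lambda$, variational methods give solutions of a relaxed
problem in $BV$ for certain nonlinearities \cite{Le,OO}. For the right side
$H+\lambda u^p$, Mellet and Vovelle \cite{MV} bounded the minimal solutions by a
constant depending on the domain. Xu \cite{X1,X2} has recently obtained interior
estimates and Liouville theorems for stable solutions. To our knowledge, the
following two questions have remained open.
\begin{itemize}
\item[(1)] Do all solutions of \eqref{eq}, with no assumption of symmetry or
stability, obey a universal bound? Can a nonsymmetric solution be taller than
all radial ones?
\item[(2)] Does Serrin's nonexistence theorem hold in general domains?
\end{itemize}

We answer both, in all dimensions and with no upper restriction on $p$. The
first result is the universal bound. We set $\dist(x,\emptyset)=\infty$.

\begin{thm}\label{thmA}
Assume {\rm(f1)} and {\rm(f2)}. Let $t\in(a,b)$, let $\Gamma\subset\partial\Omega$
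be closed, and let $u$ be a solution of \eqref{eq} with $u\le t$ on
$\partial\Omega\setminus\Gamma$. Then
$$
f(u(x))\le\max\Big\{C_1,\ \frac{C_2}{\dist(x,\Gamma)}\Big\}\qquad\text{whenever }u(x)>a,
$$
where $C_1=C_1(n,f,t)$ and $C_2=C_2(n)$.
\end{thm}

For $\Gamma=\partial\Omega$ this is an interior estimate for every solution. The
singular solution of \cite{CF75} shows that its rate is optimal. For
$\Gamma=\emptyset$ it is a global bound independent of $\Omega$.

To state the optimal global bound, let $M\in(a,b)$. Let $U_M(r)$, $0\le r<R_M$,
be the maximal radial solution of \eqref{eq} with values in $(a,b)$ such that
$U_M(0)=M$ and $U_M'(0)=0$. It is decreasing, and we put
$$z_M:=\lim_{r\to R_M}U_M(r)\in[a,M).$$
We call $M$ \emph{vertical} if $z_M>a$. In that case $R_M<\infty$, and the graph
of $U_M$ has a vertical tangent at height $z_M$. We shall see that $z_M\to b$ as
$M\to b$, so all $M$ near $b$ are vertical. Our main result is the following.

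\begin{thm}\label{thmB}
Assume {\rm(f1)} and {\rm(f2)}, and let $M$ be vertical. Let $u$ be a solution
of \eqref{eq} with $u\le z_M$ on $\partial\Omega$. Then:
\begin{itemize}
\item[(i)] $u\le M$ in $\Omega$.
\item[(ii)] $|Du(x)|\le|U_M'(r)|$ whenever $u(x)=U_M(r)$ with $0\le r<R_M$.
\item[(iii)] If $u(x_0)=M$, then $B_{R_M}(x_0)$ is a component of $\Omega$, and
$u(x)=U_M(|x-x_0|)$ on it.
\end{itemize}
\end{thm}

It follows that no height is gained by breaking the symmetry.

\begin{cor}\label{corB}
Assume {\rm(f1)} and {\rm(f2)}, and let $a<t<M<b$. The following are equivalent.
\begin{itemize}
\item[(a)] In some open set $\Omega$ there is a solution with $u\le t$ on
$\partial\Omega$ and $u\ge M$ at some point.
\item[(b)] In some ball there is a radial solution with boundary value $t$ and
central value $M$.
\end{itemize}
\end{cor}

For the model problem we obtain an exact constant.

\begin{thm}\label{thmC}
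Let $p>0$. The vertical values for $f(t)=t^p$ form an interval $[M_*,\infty)$,
where $M_*=M_*(n,p)$ satisfies $M_*^{p+1}\ge n(p+1)$. Every solution of
\eqref{power}, in any open set $\Omega\subset\R^n$, satisfies
\begin{equation}\label{sharp}
|u|<M_*\lambda^{-\frac1{p+1}}\quad\text{in }\Omega .
\end{equation}
Conversely, every real number of modulus less than $M_*\lambda^{-1/(p+1)}$ is the
value at the origin of a solution in $\R^n$.
\end{thm}

In particular, every entire solution of the capillary equation with negative
gravity is bounded. We have $\sqrt{2n}\le M_*(n,1)\le\sqrt2\,n$, and $M_*(2,1)$
is the transition height of Concus and Finn.

Our last result answers question (2). Let
$$
h(\Omega):=\inf\Big\{\int|D\varphi|\,dx:\ \varphi\in C_c^\infty(\Omega),\ \int|\varphi|\,dx=1\Big\}
$$
be the Cheeger constant. With $\omega_n=|B_1|$, one has
$h(\Omega)\ge n(\omega_n/|\Omega|)^{1/n}$. Also $h(\Omega)\ge2/d$ if $\Omega$ lies
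in a slab of width $d$.

\begin{thm}\label{thmD}
Let $p\ge1$. Problem \eqref{power} has only the zero solution if
$$
\lambda<\bigg(\frac{h(\Omega)}{2M_*^{p}+2M_*^{-1}}\bigg)^{p+1}.
$$
In particular this holds for small $\lambda$ in every open set of finite measure
and in every open subset of a slab.
\end{thm}

The proof of Theorem \ref{thmA} combines the doubling argument of \cite{PQS}
with a height estimate for graphs of pinched mean curvature. That estimate
comes from a localized Heintze--Karcher inequality \cite{HK,MR} and needs no
curvature bounds. (For surfaces in $\R^3$ whose mean curvature depends on the
normal, height estimates were derived from curvature bounds in \cite{BGM}.)
Theorem \ref{thmB} follows from a maximum principle for a function of the
height and the slope, a method which goes back to \cite{S69,PP}. The idea of
comparing the gradient with that of a model solution at the same level appears,
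for other equations, in \cite{K,ABM}. Here the model is a radial solution with a
vertical tangent, so no information on the boundary gradient or on the shape of
$\Omega$ is needed.

Section \ref{sec2} collects standard facts. Section \ref{sec3} proves Theorem
\ref{thmA}. Section \ref{sec4} studies radial solutions and proves the remaining
results.

\section{Preliminaries}\label{sec2}

Let $\Sigma\subset\R^{n+1}$ be the graph of a smooth function $u$. We write
$$
W=\sqrt{1+|Du|^2},\qquad N=\frac{(-Du,1)}{W},\qquad \nu=\frac1W\in(0,1].
$$
Let $A=dN$ be the shape operator and $\kappa_1,\dots,\kappa_n$ its eigenvalues.
Then $H:=\operatorname{tr}A=-\dv Tu$, and an upper hemisphere of radius $R$ has
$H=n/R$. The symbols $\nabla$ and $\Delta$ denote the gradient and the Laplacian
of $\Sigma$. Functions of $x$ are also regarded as functions on $\Sigma$.

The position vector $X$ and the normal satisfy $\Delta X=-HN$ and
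$\Delta N=\nabla H-|A|^2N$. Taking vertical components gives the following
classical identities.

\begin{pro}\label{ident}
If $H=f(u)$, then
$$
|\nabla u|^2=1-\nu^2,\quad \nabla\nu=A\nabla u,\quad \Delta u=-f(u)\nu,\quad
\Delta\nu=f'(u)(1-\nu^2)-|A|^2\nu .
$$
\end{pro}

For a unit tangent vector $e$ and $\alpha=\langle Ae,e\rangle$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|A|^2\ge\alpha^2+\frac{(H-\alpha)^2}{n-1}
=\frac{H^2}{n}+\frac n{n-1}\Big(\frac Hn-\alpha\Big)^2 .
\end{equation}

We also use a consequence of the monotonicity formula.

\begin{pro}[{\cite[\S17]{Si}}]\label{mono}
Let $\Sigma$ be a smooth hypersurface without boundary, relatively closed in the
open unit ball of $\R^{n+1}$. If $0\in\Sigma$ and $|H|\le2$, then
$\mathcal H^n(\Sigma)\ge e^{-2}\omega_n$.
\end{pro}

\section{Universal upper bound}\label{sec3}

Put $\Lambda=1+\frac1{2n}$, so that $\frac n{n+1}\Lambda<1$. The next lemma takes
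the place of a Liouville theorem in the blow-up argument.

\begin{lem}\label{pinch}
There is $K=K(n)>1$ for which no function $v\in C(B_K)$ has all of the following
properties: $v(0)=0$, $v$ is smooth on $\{v>-K\}$, and
$$1\le-\dv Tv\le\Lambda\quad\text{on }\{v>-K\}.$$
\end{lem}

\begin{proof}
Fix $L=L(n)>4n$ so large that
$$\vartheta:=\frac n{n+1}\cdot\frac{\Lambda L+2}{L-4n}<1 .$$
Suppose that $v$ exists, with $K$ to be chosen below, and let $\Sigma$ be its
graph. For $t>-K$ and $r<K$ put
$$
V(t,r)=|B_r\cap\{v>t\}|,\qquad S(t,r)=\int_{B_r\cap\{t<v<t+L\}}W\,dx .
$$

\emph{Step 1. If $t>-K$ and $r+L<K$, then}
\begin{equation}\label{area}
S(t,r)\le(\Lambda L+2)\,V(t,r+L).
\end{equation}
Let $\eta$ be Lipschitz, with $0\le\eta\le1$, $\eta=1$ on $B_r$, $\eta=0$ outside
$B_{r+L}$ and $|D\eta|\le1/L$. The function $\eta\min\{(v-t)_+,L\}$ is Lipschitz
and has compact support in $\{v>-K\}$. We use it to test $-\dv Tv\le\Lambda$.
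Since $|Tv|\le1$,
$$
\int_{\{t<v<t+L\}}\eta\,\frac{|Dv|^2}{W}\,dx\le(\Lambda L+1)V(t,r+L).
$$
Now \eqref{area} follows from $W\le|Dv|^2/W+1$.

\emph{Step 2. If $t>-K$ and $r+L<K$, then}
\begin{equation}\label{HKloc}
(L-4n)\,V(t+L,r)\le\frac n{n+1}\,S(t,r+L).
\end{equation}
The left side is the volume of the set
$$
\mathcal C=\big(B_r\cap\{v>t+L\}\big)\times(t+2n,\ t+L-2n),
$$
which lies below $\Sigma$. We claim that $d:=\dist(X,\Sigma)\le3n/2$ for every
$X\in\mathcal C$. Otherwise the closed ball of radius $3n/2$ about $X$ lies below
$\Sigma$. Move it upward until it first touches $\Sigma$. The contact point has
height greater than $t$, so $\Sigma$ is smooth there. All principal curvatures at
that point are at most $2/(3n)$, which contradicts $H\ge1$.

Hence $d$ is attained at a point $Y$ of the part $\Sigma'$ of $\Sigma$ lying over
$B_{r+L}\cap\{t<v<t+L\}$. At this point $X=Y-d\,N(Y)$ and $d\,\kappa_i(Y)\le1$ for
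all $i$. So $\mathcal C$ is contained in the image of
$$\{(Y,s)\in\Sigma'\times(0,\infty):\ s\kappa_i(Y)\le1\text{ for all }i\}$$
under the map $(Y,s)\mapsto Y-sN(Y)$. On this set $s\le n/H\le n$, and the
Jacobian satisfies
$$
0\le\prod_{i=1}^n(1-s\kappa_i)\le\Big(1-\frac{sH}n\Big)^n\le\Big(1-\frac sn\Big)^n .
$$
Since $\int_0^n(1-s/n)^nds=\frac n{n+1}$, the area formula gives \eqref{HKloc}.

\emph{Step 3.} By \eqref{area} and \eqref{HKloc},
$$V(t+L,r)\le\vartheta\,V(t,r+2L)\qquad\text{if }t>-K,\ r+2L<K.$$
Proposition \ref{mono} gives $S(-1,1)\ge e^{-2}\omega_n$. If $K=(2j+2)L$ with an
integer $j\ge1$, then \eqref{area} and $j$ iterations yield
$$
\frac{e^{-2}\omega_n}{\Lambda L+2}\le V(-1,1+L)
\le\vartheta^jV(-1-jL,\ 1+L+2jL)\le\vartheta^j\omega_n\big((2j+2)L\big)^n .
$$
This is false for a sufficiently large $j=j(n)$, and that choice fixes $K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
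Let $\mu=\sqrt\Lambda\in(1,2)$. Choose $t_1\in(t,b)$ with
$\ep(t_1)\le\frac{\mu-1}{\mu K}$, and put
$$C_1=\mu f(t_1),\qquad C_2=\frac{2K\mu}{\mu-1}.$$
Define $\tilde u=\max\{u,t\}$ in $\Omega$ and $\tilde u=t$ in
$\R^n\setminus(\Omega\cup\Gamma)$. Then $\tilde u$ and $g:=f(\tilde u)$ are
continuous on $\R^n\setminus\Gamma$. Suppose that
$g(x_0)>\max\{C_1,C_2/\dist(x_0,\Gamma)\}$. The closed ball $\mathcal B$ of radius
$C_2/g(x_0)$ about $x_0$ does not meet $\Gamma$, so $g$ is bounded on it.

Starting from $x_0$, choose $x_{j+1}\in B_{2K/g(x_j)}(x_j)$ with
$g(x_{j+1})>\mu g(x_j)$, for as long as this is possible. All these balls lie in
$\mathcal B$, because $\sum_{j\ge0}2K\mu^{-j}=C_2$. The process therefore stops, at
a point $\bar x\in\Omega$ with
$$
g(\bar x)>C_1,\qquad g\le\mu g(\bar x)\quad\text{on }B_{2K/g(\bar x)}(\bar x)\subset\mathcal B .
$$
Let $\ell=g(\bar x)/\mu$, and let $t_2\in(t_1,u(\bar x))$ satisfy $f(t_2)=\ell$.
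Then
$$
\frac{\mu-1}{\mu\ell}=\frac1{f(t_2)}-\frac1{f(u(\bar x))}
=\int_{t_2}^{u(\bar x)}\ep(z)\,dz\le\frac{\mu-1}{\mu K}\,\big(u(\bar x)-t_2\big),
$$
so $u(\bar x)-K/\ell\ge t_2$. Since $K/\ell<2K/g(\bar x)$, the function
$$v(y)=\ell\big(\tilde u(\bar x+y/\ell)-u(\bar x)\big)$$
is continuous on $B_K$, and $v(0)=0$. Where $v>-K$ we have $\tilde u>t_2>t$. On
that set $v$ is smooth and $-\dv Tv=f(u)/\ell\in[1,\mu^2]=[1,\Lambda]$. This
contradicts Lemma \ref{pinch}.
\end{proof}

\section{Sharp height bounds and nonexistence}\label{sec4}

We begin with the radial solution $U=U_M$. Its local existence, uniqueness and
continuous dependence on $M$ are standard. Define $\psi$ by $U'=-\tan\psi$. The
equation becomes
\begin{equation}\label{flux}
\sin\psi=r^{1-n}\int_0^rf(U(\rho))\rho^{n-1}d\rho .
\end{equation}
Hence $0<\psi<\pi/2$ on $(0,R_M)$, the function $U$ is strictly decreasing, and
$k:=r^{-1}\sin\psi$ satisfies
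\begin{equation}\label{kbound}
\frac{f(U)}n\le k\le\frac{f(M)}n .
\end{equation}
In particular $r\le n/f(U(r))$. If $M$ is vertical, it follows that $R_M<\infty$.
In that case $\sin\psi$ has a limit at $R_M$ by \eqref{flux}, and the limit is
$1$, since otherwise $U$ could be continued.

Let a dot denote the derivative with respect to the arc length of the profile
curve, and put $\kappa=\dot\psi$. With $f$ and $\ep$ evaluated at $U$,
$$
\dot r=\cos\psi,\qquad \dot U=-\sin\psi,\qquad \kappa+(n-1)k=f,\qquad
\dot k=k(\kappa-k)\cot\psi .
$$
Using the height $z=U$ as the variable, we obtain
\begin{equation}\label{cos}
1-\cos\psi=\int_U^M\kappa\,dz .
\end{equation}
Set $q=\kappa/f$. By \eqref{kbound} we have $q\le1/n$, with equality at $r=0$.
Logarithmic differentiation of $1-q=(n-1)k/f$ gives
\begin{equation}\label{qdot}
\dot q=f\,(1-q)\Big[\frac{1-nq}{n-1}\cot\psi-\ep\sin\psi\Big].
\end{equation}

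\begin{lem}\label{crit}
If $M$ is vertical, then $\int_{z_M}^Mf\ge n$. If $a<t<M$ and
\begin{equation}\label{suff}
\int_t^M\Big(f(z)-\frac{n-1}nf(M)\Big)dz\ge1,
\end{equation}
then $z_M\ge t$. Moreover, $z_M\to b$ as $M\to b$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{cos} and $\kappa\le f/n$. By \eqref{kbound},
$\kappa\ge f(z)-\frac{n-1}nf(M)$. If $z_M<t$, then $\cos\psi>0$ at the level $t$,
and \eqref{cos} contradicts \eqref{suff}.

For $M$ near $b$, define $t$ by $f(t)=(1-\frac1{2n})f(M)$. Then $t\to b$ as
$M\to b$, and
$$\ep(t)(M-t)\ge\frac1{f(t)}-\frac1{f(M)}\ge\frac1{2nf(M)} .$$
The integrand in \eqref{suff} is at least $f(M)/(2n)$. So the integral is at
least $1/(4n^2\ep(t))$, which tends to infinity.
\end{proof}

The next lemma shows that a profile cannot become vertical after an inflection
point. On $(0,R_M)$ define
$$
E=-q-\log(1-q)-\ep(U)\cos\psi-\frac1{n-1}\log\sin\psi .
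$$

\begin{lem}\label{energy}
If $q$ vanishes somewhere in $(0,R_M)$, then $E$ is negative somewhere. If $E$ is
negative somewhere, then $M$ is not vertical. In particular, $q>0$ on $[0,R_M)$
for every vertical $M$.
\end{lem}

\begin{proof}
At the first zero of $q$ we have $\dot q\le0$. By \eqref{qdot},
$(n-1)\ep\cos\psi\ge\cot^2\psi$ there, and therefore
$$(n-1)E\le-\cot^2\psi+\tfrac12\log(1+\cot^2\psi)<0 .$$
Next, \eqref{qdot}, $\dot\psi=fq$ and (f2) give
$$
\dot E=-\frac n{n-1}\,fq^2\cot\psi+\ep'(U)\sin\psi\cos\psi\le0 .
$$
If $M$ is vertical, then $\psi\to\pi/2$ and $\ep(U)\to\ep(z_M)<\infty$ as
$r\to R_M$. Since $-q-\log(1-q)\ge0$, the limit of $E$ is nonnegative. So $E\ge0$
on $(0,R_M)$.
\end{proof}

Now fix a vertical $M$. By Lemma \ref{energy}, $\nu=\cos\psi$ decreases strictly
from $1$ to $0$ along the profile. We may therefore write
$$U=Z(\nu),\qquad q=q(\nu)\qquad(0<\nu\le1),$$
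where $Z$ increases from $z_M$ to $M$. Put
$$F(t)=\int_{z_M}^tf(z)\,dz,\qquad G(\nu)=F(Z(\nu))>0 .$$
The function $Z$ is smooth up to $\nu=1$. Indeed, $U$ and $\cos\psi$ are smooth
even functions of $r$, hence smooth functions of $r^2$, and
$\cos\psi=1-\frac{f(M)^2}{2n^2}r^2+O(r^4)$. From $\dot\nu=-fq\sin\psi$ and
\eqref{qdot} we get
\begin{equation}\label{qnu}
G'=\frac1q,\qquad
(1-\nu^2)qq'+\nu\,\frac{(1-q)(1-nq)}{n-1}=(1-\nu^2)(1-q)\,\ep(Z).
\end{equation}
Thus $q$ is smooth on $(0,1]$, with $q(1)=1/n$. Using \eqref{qnu} to control
$qq'$ near $\nu=0$, we find that on $(0,1]$
\begin{equation}\label{qbounds}
0<q\le\frac1n,\qquad |qq'|\le C,\qquad 0\le\frac1n-q\le C\sqrt{1-\nu^2}.
\end{equation}

These functions of $\nu$ can be evaluated on the graph of any solution, with
$\nu=1/W$. This leads to the main differential inequality.

\begin{pro}\label{key}
Let $u$ be a solution of \eqref{eq} with $u\le\overline M$, where
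$M\le\overline M<b$. For $\frac12\le\theta\le1$ define
$$P=P_\theta=\theta F(u)-G(\nu)\qquad\text{on }\Omega_M:=\{u>z_M\}.$$
There is a constant $C_0$, independent of $\theta$ and of the point, such that
\begin{equation}\label{main}
\begin{aligned}
\frac{q}{f(u)^2}\,\Delta P\ \ge\ &(1-\nu^2)\Big[(1-q)\big(\ep(Z)-\ep(u)\big)-C_0(1-\theta)\Big]\\
&+(1-\theta)\nu q-C_0\big(|\nabla P|+|\nabla P|^2\big),
\end{aligned}
\end{equation}
where $q=q(\nu)$ and $Z=Z(\nu)$.
\end{pro}

\begin{proof}
Write $f=f(u)$. On $\Omega_M$, both $f$ and $\ep(u)$ lie between positive
constants. By Proposition \ref{ident} and $G'=1/q$,
\begin{equation}\label{gradP}
A\nabla u=\nabla\nu=q\,(\theta f\nabla u-\nabla P).
\end{equation}
Also $\Delta F(u)=f'(1-\nu^2)-f^2\nu$ and
$\Delta G(\nu)=q^{-1}\Delta\nu-q'q^{-2}|\nabla\nu|^2$. Hence
\begin{equation}\label{lapP}
q\Delta P=-(1-\theta q)f'(1-\nu^2)+\nu\big(|A|^2-\theta qf^2\big)
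+qq'\,|\theta f\nabla u-\nabla P|^2 .
\end{equation}

Let $y=f\cdot(\frac1n-q)\ge0$. We claim that
\begin{equation}\label{Abound}
|A|^2\ge\frac{f^2}n+\frac n{n-1}\,y^2-C|\nabla P| .
\end{equation}
If $\nabla u=0$, then $y=0$ and this is clear. Otherwise take
$e=\nabla u/|\nabla u|$. By \eqref{gradP},
$$
\xi:=\frac fn-\langle Ae,e\rangle
=y+(1-\theta)qf+q\,\frac{\langle\nabla P,e\rangle}{|\nabla u|}
\ge y-\frac{|\nabla P|}{|\nabla u|}.
$$
By \eqref{qbounds} we have $y\le C|\nabla u|$. Therefore
$\xi^2\ge2y\xi-y^2\ge y^2-C|\nabla P|$, and \eqref{Abound} follows from
\eqref{CS}.

Insert \eqref{Abound} into \eqref{lapP}, and use $|qq'|\le C$ together with the
identity
$$\frac{f^2}n+\frac n{n-1}y^2-qf^2=f^2\,\frac{(1-q)(1-nq)}{n-1}.$$
We obtain
\begin{align*}
\frac q{f^2}\Delta P\ge\ &(1-\nu^2)\big[\theta^2qq'-(1-\theta q)\ep(u)\big]
+\nu\,\frac{(1-q)(1-nq)}{n-1}\\
&+(1-\theta)\nu q-C\big(|\nabla P|+|\nabla P|^2\big).
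\end{align*}
By \eqref{qnu}, the first line of the right side equals
$$
(1-\nu^2)\Big[(1-q)\big(\ep(Z)-\ep(u)\big)-(1-\theta^2)qq'-(1-\theta)q\,\ep(u)\Big].
$$
Since $qq'$ and $\ep(u)$ are bounded, \eqref{main} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
Theorem \ref{thmA}, with $t=z_M$ and $\Gamma=\emptyset$, shows that
$u\le\overline M$ for some $\overline M\in[M,b)$. So Proposition \ref{key}
applies.

\emph{Step 1. We have $P_1\le0$ on $\Omega_M$.}
Suppose that $P_1(x_1)=3\gamma>0$ at some point $x_1$. By (f2) and compactness,
there is $c>0$ such that
\begin{equation}\label{gap}
\ep(z)-\ep(z')\ge4c\qquad\text{if }z,z'\in[z_M,\overline M]\text{ and }F(z')-F(z)\ge\gamma .
\end{equation}
Fix $\theta\in[\frac12,1)$ so close to $1$ that $P_\theta(x_1)\ge2\gamma$ and
$C_0(1-\theta)\le c$. Since $q$ is positive and continuous on $(0,1]$,
$$c_1:=\inf_{0<\nu\le1}\big[c(1-\nu^2)+(1-\theta)\nu q(\nu)\big]>0 .$$

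Let $\rho=\sqrt{1+|x|^2}$. On the graph over $\Omega_M$ we have $|\nabla\rho|\le1$
and $\Delta\rho\le n+f(\overline M)$. For small $\delta>0$ the set
$$\{x\in\Omega_M:\ P_\theta-\delta\rho\ge\gamma\}$$
contains $x_1$. It is bounded, because $P_\theta\le F(\overline M)$. On it
$F(u)\ge\gamma$, whereas $F(u)\to0$ at every point of $\partial\Omega_M$. So it is
a compact subset of $\Omega_M$, and $P_\theta-\delta\rho$ attains its maximum
there. At a maximum point,
$$
|\nabla P_\theta|\le\delta,\qquad \Delta P_\theta\le\delta\big(n+f(\overline M)\big),\qquad
F(u)-F(Z)\ge P_\theta\ge\gamma .
$$
By \eqref{gap} and $1-q\ge\frac12$, the square bracket in \eqref{main} is at
least $c$ at that point. Hence \eqref{main} gives
$$
\frac{n+f(\overline M)}{nf(z_M)^2}\,\delta\ \ge\ c_1-C_0(\delta+\delta^2),
$$
which is false for small $\delta$.

We have shown that $u\le Z(\nu)\le M$ on $\Omega_M$, and this proves (i). If
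$u(x)=U_M(r)$, then $Z(\cos\psi(r))\le Z(\nu(x))$. So $\nu(x)\ge\cos\psi(r)$,
which is (ii).

\emph{Step 2. The case of equality.}
Let $u(x_0)=M$, and let $\Omega_0$ be the component of $\Omega_M$ containing
$x_0$. The function $P=P_1\le0$ vanishes at $x_0$. Since $\ep\circ F^{-1}$ is
Lipschitz on $[0,F(M)]$, we have $|\ep(Z)-\ep(u)|\le C|P|$. Thus \eqref{main}
gives $\Delta P+C|\nabla P|-CP\ge0$ locally in $\Omega_0$. By the strong maximum
principle, $P\equiv0$ in $\Omega_0$.

At a point of $\Omega_0$ where $u=M$, identity \eqref{lapP} now reads
$|A|^2=f(M)^2/n$. So $D^2u=-\frac{f(M)}nI$ there, and such points are isolated.
Let
$$w=U_M^{-1}(u):\Omega_0\to[0,R_M).$$
This function is continuous. Away from its isolated zeros it is smooth, and
$u=Z(\nu)$ means that $|Dw|=1$. Since $w(x_0)=0$ and $w\to R_M$ at
$\partial\Omega_0$, the ball $B=B_{R_M}(x_0)$ lies in $\Omega_0$.

The integral curves of $Dw$ are straight lines, along which $w$ grows at unit
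rate. For a unit vector $e$ put $x_j=x_0+e/j$. The form of $D^2u(x_0)$ shows that
$Dw(x_j)=-Du(x_j)/|Du(x_j)|\to e$. Letting $j\to\infty$ in
$w(x_j+sDw(x_j))=w(x_j)+s$, we get $w(x_0+se)=s$ for $0\le s<R_M$. So
$u=U_M(|x-x_0|)$ in $B$. Finally $|Du|\to\infty$ at $\partial B$, so
$\partial B\subset\partial\Omega$ and $B$ is a component of $\Omega$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corB}]
Clearly (b) implies (a). If $z_M\le t$, then $\{U_M>t\}$ is a ball of radius at
most $n/f(t)$, and (b) holds. If $z_M>t$, then $M$ is vertical, and Theorem
\ref{thmB} gives $u\le M$ for every solution with $u\le t$ on $\partial\Omega$.
Equality at a point would force the boundary value $z_M>t$ on a sphere contained
in $\partial\Omega$. So (a) fails in this case.
\end{proof}

\begin{rem}
Theorem \ref{thmB} also applies to the Gelfand and MEMS problems with zero
boundary values. For $f=\lambda e^u$, consider $u+\log\lambda$. For
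$f=\lambda(1-u)^{-2}$, consider $1-\lambda^{-1}(1-u(\lambda x))$. These functions
solve the respective equations with $\lambda=1$, and their boundary values tend
to $-\infty$ as $\lambda\to0$. Hence for $\lambda\le\lambda_0(n)$, in every
domain, $\lambda e^u\le C(n)$ in the first case and $1-u\ge c(n)\lambda$ in the
second.
\end{rem}

\begin{proof}[\bf Proof of Theorem \ref{thmC}]
Replacing $u$ by $\ell u(\cdot/\ell)$ with $\ell=\lambda^{1/(p+1)}$, we may assume
that $\lambda=1$. Take $f(t)=t^p$ on $(0,\infty)$.

By Lemma \ref{crit}, vertical values exist, and each of them satisfies
$M^{p+1}\ge n(p+1)$. Let $M$ be vertical and $M'>M$. If $z_{M'}\le z_M$, then the
restriction of $U_{M'}$ to the ball $\{U_{M'}>z_M\}$ contradicts Theorem
\ref{thmB}(i). So $M'$ is vertical, and the vertical values form a half-line.

To see that it is closed, let $M$ be a value which is not vertical, so that
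$z_M=0$. If $R_M<\infty$, then by \eqref{flux} $k$ has a positive limit at $R_M$,
while $f(U)\to0$. Thus
\begin{equation}\label{neg}
\kappa<0\ \text{ near }R_M\qquad\text{if }R_M<\infty .
\end{equation}
If $R_M=\infty$, then $\psi$ cannot be increasing throughout, because $U>0$. In
both cases $q$ has a zero, so $E(r_1)<0$ for some $r_1<R_M$ by Lemma
\ref{energy}. This inequality persists for nearby central values. By the same
lemma, those values are not vertical. The vertical values therefore form an
interval $[M_*,\infty)$.

Let $u$ solve \eqref{power}. Since $z_{M_*}>0$, Theorem \ref{thmB} applies to $u$
and to $-u$ with $M=M_*$. The zero boundary values exclude the equality case
(iii). This proves \eqref{sharp}.

By symmetry, it remains to extend $U_M$ to an entire solution when $0<M<M_*$. We
may assume that $R_M<\infty$. Then $U_M(R_M)=0$, and $\psi(R_M)<\pi/2$ by
\eqref{neg}. Continue $U_M$ as a radial solution with right side $|U|^{p-1}U$.
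The quantity
$$J=1-\cos\psi+\frac{|U|^{p+1}}{p+1}$$
satisfies $\dot J=-(n-1)r^{-1}\sin^2\psi\le0$ and $J(R_M)<1$. So $U$ and $U'$ stay
bounded for $r\ge R_M$, and the solution extends to all $r$.
\end{proof}

For $p=1$, condition \eqref{suff} with $t=\frac{n-1}nM$ reads $M^2\ge2n^2$. This
gives the upper bound for $M_*(n,1)$ stated in the introduction.

\begin{proof}[\bf Proof of Theorem \ref{thmD}]
Since $h(\ell\Omega)=h(\Omega)/\ell$, we may again take $\lambda=1$. Let
$u\not\equiv0$ be a solution. After a change of sign, $u_+\not\equiv0$. We must
show that $h(\Omega)\le2M_*^p+2M_*^{-1}$.

For $\tau,R>0$ and $0<\delta<1$ put
$$
w=(u-\tau)_+,\qquad \zeta=\big(e^{-\delta|x|}-e^{-\delta R}\big)_+,\qquad
I=\int_\Omega u_+^2e^{-2\delta|x|}dx .
$$
By Theorem \ref{thmC}, $0\le w\le M_*$ and $0<I<\infty$. The function $\zeta w$ is
Lipschitz with compact support in $\Omega$, and
$|D\zeta|\le\delta e^{-\delta|x|}$. Let $\Psi(s)=s^2/\sqrt{1+s^2}$, so that
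$|Tw|^2\le\Psi(|Dw|)$. Testing the equation with $\zeta^2w$ and using $p\ge1$, we
get
\begin{align*}
\int\zeta^2\Psi(|Dw|)&\le M_*^{p-1}I+2\int\zeta w\,|Tw|\,|D\zeta|\\
&\le(M_*^{p-1}+\delta)I+\delta\int\zeta^2\Psi(|Dw|).
\end{align*}
For $0\le y\le1$ and $s\ge0$, the Cauchy--Schwarz inequality gives
$$ys\le\sqrt{1+s^2}-\sqrt{1-y^2}\le\Psi(s)+y^2 .$$
We use this with $y=w/M_*$ and $s=|Dw|$, and apply the definition of $h(\Omega)$
to $\zeta^2w^2$:
\begin{align*}
h(\Omega)\int\zeta^2w^2&\le2\int\zeta^2w|Dw|+2\delta I\\
&\le2M_*\int\zeta^2\Psi(|Dw|)+\Big(\frac2{M_*}+2\delta\Big)I\\
&\le\Big(2M_*\,\frac{M_*^{p-1}+\delta}{1-\delta}+\frac2{M_*}+2\delta\Big)I .
\end{align*}
As $R\to\infty$ and $\tau\to0$, the left side tends to $h(\Omega)I$. Dividing by
$I$ and letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
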